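\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^{d-1}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\Id{\mathrm{Id}}
\newcommand\I{\mathcal{I}}
\newcommand\V{\mathcal{V}}
\newcommand\Rate{\mathcal{R}}
\newcommand\Prob{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{theo}{Theorem}

\title{The rate of equidistribution of phase shifts\\ for almost every potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the semiclassical scattering matrix of a compactly supported perturbation of the Laplacian, with arbitrary trapping. Their equidistribution was obtained in \cite{GHZ,Ing} under dynamical hypotheses and without a rate. We determine which rates can occur. If $\Rate(h)$ tends to zero more slowly than every power of $h$, then almost every smooth potential with given support has discrepancy $O(\Rate(h))$, at all energies and with no hypothesis on the dynamics. On the other hand, no smooth potential has a power saving. For almost every $C^s$ potential, $s\geq 6$, we do obtain a power saving. In dimension $d\geq3$ its exponent is asymptotically optimal as $s\to\infty$.
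\end{abstract}

\section{Introduction}
Let $(X,g)$ be a connected Riemannian manifold of dimension $d\geq 2$ with a Euclidean end: there are compact sets $X_0\subset X$ and $K_0\subset\R^d$, and an isometry between the complements of their interiors. We assume that both sets are closures of non-empty open sets with smooth boundary. The basic example is $X=\R^d$, $X_0=K_0$. For $s\in\mathbb N\cup\{\infty\}$, let $\V^s$ be the Banach or Fr\'echet space of real $C^s$ functions on $X$ which vanish outside $X_0$.

Given $V\in\V^s$ and $\phi_-\in L^2(\Sp)$, the equation $(-h^2\Delta_g+V-1)u=0$ has exactly one solution such that, as $|x|\to\infty$,
\begin{equation}\label{data}
u(x)\sim |x|^{-\frac{d-1}2}\Big(e^{i\pi\frac{d-1}4}e^{-i|x|/h}\phi_-\big(-\tfrac x{|x|}\big)+e^{-i\pi\frac{d-1}4}e^{i|x|/h}\phi_+\big(\tfrac x{|x|}\big)\Big)
\end{equation}
for some $\phi_+$. The scattering matrix is the unitary operator $S_h(V):\phi_-\mapsto\phi_+$. It is conjugate to the operator of \cite{Ing} by the antipodal map, and $S_h(V)-\Id$ is of trace class. For $0<\theta_1<\theta_2<2\pi$, we write $N_h(V;\theta_1,\theta_2)$ for the number of its eigenvalues $e^{i\beta}$ with $\theta_1\leq\beta\leq\theta_2$. The scattering matrix at energy $E>0$ is $S_{h/\sqrt E}(V/E)$, so we shall treat all energies by considering the potentials $\tau V$, $\tau>0$.

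\paragraph{The interaction region}
A point $\rho=(\omega,\eta)\in T^*\Sp$, with $\eta\in\omega^\perp$, represents the oriented line $\eta+\R\omega$. The Liouville measure $\Vol$ is $d\rho=d\omega\,d\eta$. The \emph{interaction region} $\I$ is the set of lines which meet $K_0$. Each line is the incoming asymptote of a trajectory of $|\xi|_g^2+V$ of energy $1$. If that trajectory is not trapped, its outgoing asymptote is denoted by $\kappa(\rho)$.

\paragraph{The theorem of \cite{GHZ,Ing}}
The following statement is due to Gell-Redman, Hassell and Zelditch for non-trapping potentials on $\R^d$. In general it is the main result of Ingremeau \cite[Theorem 1 and Corollary 1]{Ing}.

\begin{theo}[\cite{GHZ,Ing}]
Let $V\in\V^\infty$. Suppose that the asymptotes of trapped trajectories, and the periodic points of $\kappa$ in $\I$, form sets of volume zero. Then for fixed $\theta_1,\theta_2$,
\[
\lim_{h\to0}(2\pi h)^{d-1}N_h(V;\theta_1,\theta_2)=\Vol(\I)\frac{\theta_2-\theta_1}{2\pi}.
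\]
\end{theo}

We want to know how fast this convergence is, and whether it persists on shrinking arcs. Both questions are answered by estimates on the \emph{discrepancy}
\[
D_h(V):=\sup_{h<\theta_1<\theta_2<2\pi-h}\Big|(2\pi h)^{d-1}N_h(V;\theta_1,\theta_2)-\Vol(\I)\frac{\theta_2-\theta_1}{2\pi}\Big|.
\]

\paragraph{Statement of the results}
We use ``almost every'' in the sense of prevalence \cite{HSY}. A Borel subset of $\V^s$ contains \emph{almost every} potential if there is a compactly supported probability measure on $\V^s$ which gives full measure to each of its translates. Such sets are dense, and are stable under countable intersections.

\begin{theorem}\label{main}
Let $\Rate:(0,1]\to(0,\infty)$ be non-decreasing. The following statements are equivalent, all estimates being understood as $h\to0$.
\begin{enumerate}
\item[(i)] For every $a>0$, $h^a=O(\Rate(h))$.
\item[(ii)] For almost every $V\in\V^\infty$, $D_h(\tau V)=O(\Rate(h))$ locally uniformly in $\tau>0$.
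\item[(iii)] There is at least one $V\in\V^\infty$ such that $D_h(V)=O(\Rate(h))$.
\end{enumerate}
\end{theorem}

For instance, $\Rate(h)=h^{1/\log|\log h|}$ is attained by almost every smooth potential, while $h^a$ is attained by none. Nothing is assumed about periodic or trapped trajectories, and the estimate holds for all small $h$, without an exceptional set. Approximation by step functions, or an integration by parts, gives the following consequence.

\begin{corollary}
Let $\Rate$ satisfy (i) and tend to $0$. For almost every $V\in\V^\infty$, every $\tau>0$ and every $f\in C^0(\mathbb S^1)$ vanishing near $1$,
\[
(2\pi h)^{d-1}\Tr f(S_h(\tau V))\longrightarrow\frac{\Vol(\I)}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta .
\]
The error is $O(\Rate(h))$ if $f$ has bounded variation.
\end{corollary}

In finite regularity, a power saving is possible. Put $\alpha:=\min\big(1,\frac{d-1}2\big)$.

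\begin{theorem}\label{finite}
Let $s\geq6$ be an integer.
\begin{enumerate}
\item[(a)] For almost every $V\in\V^s$ and every $a<\frac{\alpha}{s+d+1}$, we have $D_h(\tau V)=O(h^a)$ locally uniformly in $\tau>0$.
\item[(b)] For every $V\in\V^s$ there is $c>0$ such that each interval $[h_0,2h_0]$, with $h_0$ small, contains a value $h$ with $D_h(V)\geq c\,h^{1/(s-5/2)}$.
\end{enumerate}
\end{theorem}

For $d\geq3$, both exponents are equivalent to $1/s$ as $s\to\infty$. For $d=2$ they differ asymptotically by a factor $2$. We do not determine the exact exponent for a given finite $s$. Note also that the upper bounds concern almost every potential, and do not decide whether an individual one equidistributes.

The upper bounds come from an explicit random model. Let $t$ be the signed distance to $\partial X_0$, positive inside $X_0$. Fix $\chi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $n\geq n_0$, with $n_0$ large, let $(x_{n,j})_j$ be a maximal $2^{-n}$-separated subset of $\{t\geq3\cdot2^{-n}\}$, and set $b_{n,j}(x):=\chi(2^n\mathrm{dist}(x,x_{n,j}))$.

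\begin{theorem}\label{random}
Let $V_0\in\V^5$, and let $s_n\geq6$ be a non-decreasing sequence with $s_n=O(\sqrt n)$. Let $q=(q_{n,j})$ be independent random variables, uniform on $[-1,1]$, and put
\[
V_q:=V_0+\sum_{n\geq n_0}2^{-ns_n}\sum_jq_{n,j}b_{n,j}.
\]
For each compact interval $J\subset(0,\infty)$ there is $C>0$ such that almost surely, for all large integers $\nu$,
\[
D_h(\tau V_q)\leq C\nu^4\,2^{-\alpha\nu/(s_\nu+d+1)}\qquad\text{for all }h\in[2^{-\nu},2^{1-\nu}],\ \tau\in J.
\]
\end{theorem}

The proof does not follow any trajectory beyond a thin collar of $\partial X_0$. Averaging over the bumps in this collar has almost the same effect as making it absorbing. For an absorbing collar, the traces of \emph{all} the powers of the scattering matrix can be computed at once (Section \ref{sec:trace}). Changing one bump is essentially a perturbation of small rank, so the counting function concentrates around its mean. The bumps of size $h$ serve to show that, for all $h$ simultaneously, only a few resonances come very close to the energy (Section \ref{sec:rank}). The lower bound is caused by the lines which graze $K_0$ (Section \ref{sec:end}).

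\paragraph{Relation to other works}
Equidistribution was first proved for central potentials in \cite{DGHH}, where the rate $O(h^{1/3})$ is also obtained for a spherical obstacle. Convex obstacles are treated in \cite{GI}, from which we borrow the computation of traces by coherent states. In \cite{GHZ}, the hypothesis on periodic points is conjectured to be generic. We know of no earlier rate for general compactly supported potentials. For the analogous problem of the Weyl remainder of a typical closed manifold, a logarithmic gain is proved in \cite{CG}.

The proof in \cite{Ing} rests on the description of $S_h$ as a Fourier integral operator. This is established in \cite{Ale} under a polynomial bound on the cut-off resolvent, which can fail for some values of $h$ when there is trapping. We use neither that description nor the theorem quoted above.

Several of our tools come from other areas. The passage from an average to an absorbing potential is the idea of the Lloyd model \cite{Llo}; see \cite{Bro} for scattering matrices. Rank inequalities are combined with bounded differences in random matrix theory \cite{GL}. Lemma \ref{codim} is modelled on arguments from numerical analysis \cite{BH,MP}. Proposition \ref{minami} adapts Wegner's estimate \cite{Weg} and the Minami estimates of \cite{CGK,HK}. Selecting good frequencies by counting eigenvalues, as in Section \ref{sec:end}, is in the spirit of \cite{LSW}.

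\section{Classical dynamics}\label{sec:class}
Fix $R$ such that $K_0$ lies in the open ball $B(0,R/2)$. For $R'\geq R/2$, let $X_{R'}$ be the compact part of $X$ bounded by the sphere $|x|=R'$. On $\R^d$, we also write $t$ for the signed distance to $\partial K_0$. Let $\I_\delta$ be the set of lines which meet $\{t\geq\delta\}\subset\R^d$, so that $\I=\I_0$.

\begin{lemma}\label{vol}
For small $\delta>0$, we have $c\delta\leq\Vol(\I\setminus\I_\delta)\leq\Vol(\I_{-\delta}\setminus\I_\delta)\leq C\delta$.
\end{lemma}
\begin{proof}
The projection of $K_0$ on $\omega^\perp$ contains the $\delta$-neighbourhood of the projection of $\{t\geq\delta\}$, and the latter has measure bounded below. The Brunn--Minkowski inequality gives the lower bound.

The set $\{t\geq-\delta\}$ satisfies a uniform interior ball condition. So a line which meets its boundary, at a point with normal $\mathbf n$ such that $|\omega\cdot\mathbf n|\geq C\sqrt\delta$, belongs to $\I_\delta$. The remaining lines of $\I_{-\delta}$ have volume at most $\int_{t=-\delta}\int_{|\omega\cdot\mathbf n|\leq C\sqrt\delta}|\omega\cdot\mathbf n|\,d\omega\,dS=O(\delta)$.
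\end{proof}

Let $V$ range over a bounded subset $\mathcal B$ of $\V^5$. All constants below are uniform in $V\in\mathcal B$. For small $\delta_0>0$, normal coordinates identify the subsets $\{t<3\delta_0\}$ of $X$ and of $\R^d$. There, $V=O(|t|^5)$, and $g-g_{eucl}$ vanishes to infinite order at $t=0$. On $\R^d$, define
\[
\tilde g:=g_{eucl}+\chi(t/\delta_0)(g-g_{eucl}),\qquad\tilde V:=\chi(t/\delta_0)V,\qquad\tilde P:=-h^2\Delta_{\tilde g}+\tilde V .
\]
Then $\tilde P=-h^2\Delta_g+V$ on $\{t\leq\delta_0\}$, and $\tilde g-g_{eucl}$ and $\tilde V$ are $O(\delta_0)$ in $C^4$. We fix $\delta_0$ small enough for Lemmas \ref{eik} and \ref{mor} to hold, and such that $|V|\leq1/2$ on $\{t\leq\delta_0\}$. Given $\omega$, we write $x=x_1\omega+x'$ with $x'\in\omega^\perp$.

\begin{lemma}\label{eik}
The trajectories of $|\xi|^2_{\tilde g}+\tilde V$ with incoming asymptotes $(\omega,y)$, $y\in\omega^\perp$, foliate the slab $|x_1|\leq R+2$. They are the integral curves of $2\nabla_{\tilde g}\Phi$, where $|\nabla\Phi|^2_{\tilde g}+\tilde V=1$ and $\Phi=x_1$ for $x_1\leq-R$. The derivatives of orders $1$ to $3$ of $\nabla\Phi$ and of the label $y(x)$ are bounded. If $r>0$ is small and $(\omega,y)\in\I_{5r}$, then the trajectory labelled $y$ reaches $\{t\geq4r\}$.
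\end{lemma}
\begin{proof}
For bounded times, the flow is $C^3$-close to the free flow, and it is free on the lines with $|y|\geq R$. Hence the Lagrangian manifold swept out by these trajectories is a $C^3$ graph over the slab. This gives $\Phi$ and $y(x)$.

While a trajectory stays in $\{t\leq4r\}$, its acceleration is $O(r^4)$, so it stays within $O(r^4)$ of its asymptote. If $(\omega,y)\in\I_{5r}$, this cannot last until the asymptote reaches $\{t\geq5r\}$.
\end{proof}

\section{Refresher on stationary scattering}\label{sec:refresh}
\subsection{Absorbing potentials}
Let $Q\in L^\infty(X)$ be supported in $X_R$, with $\im Q\leq0$, and put $H_Q:=-h^2\Delta_g+Q-1$. We say that $u$ \emph{has data} $(\phi_-,\phi_+)$ if \eqref{data} and its radial derivative hold in the usual averaged $L^2$ sense. The free wave
\[
u_\phi(x):=(2\pi h)^{-\frac{d-1}2}\int_{\Sp}e^{ix\cdot\omega'/h}\phi(\omega')\,d\omega'
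\]
has data $(\phi,\phi)$, and $\|\langle x\rangle^{-1}u_\phi\|\leq C\|\phi\|$. If $w$ and $v$ have data $\phi_\pm$ and $\psi_\pm$, Green's formula reads
\[
\langle H_Qw,v\rangle-\langle w,H_{\bar Q}v\rangle=2ih\big(\langle\phi_-,\psi_-\rangle-\langle\phi_+,\psi_+\rangle\big).
\]
By this identity, Rellich's theorem and unique continuation, $H_Qu=0$ has no non-zero solution with $\phi_-=0$. The Fredholm argument used for real potentials (see \cite[Chapters 3 and 4]{DZ}) therefore gives a unique solution $u$ with prescribed $\phi_-=\phi$. This defines $S_h(Q)$, which depends analytically on $Q$. By complex conjugation, there is also a unique solution $v_\psi$ of $H_{\bar Q}v=0$ with $\psi_+=\psi$.

Green's formula shows that $S_h(Q)$ is a contraction, that $v_\psi$ has data $(S_h(Q)^*\psi,\psi)$, and that
\begin{equation}\label{abs}
\int|\im Q|\,|u|^2\leq h\|\phi\|^2,\qquad\int|\im Q|\,|v_\psi|^2\leq h\|\psi\|^2.
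\end{equation}
It also gives, for any $w$ with data $\phi_\pm$ and $\langle x\rangle H_Qw\in L^2$,
\begin{equation}\label{stab}
2ih\,\langle S_h(Q)\phi_--\phi_+,\psi\rangle=\langle H_Qw,v_\psi\rangle .
\end{equation}

We write $K^\lambda$ for the $\lambda$-neighbourhood of a set $K$, and $\|u\|_K$ for the norm in $L^2(K)$. The norms $H^k_h$ are defined with the derivatives $h\nabla$. When $|Q|\leq C$, we shall often use Caccioppoli's inequality
\begin{equation}\label{cacc}
\|h\nabla u\|_K\leq C\big(\|u\|_{K^{h/2}}+\|H_Qu\|_{K^{h/2}}\big).
\end{equation}

\subsection{Two a priori estimates}
Let $\chi_R$ be equal to $1$ on $X_{5R}$ and to $\chi(|x|/R-4)$ outside it. The first estimate is of a kind used in \cite{Bur}.

\begin{lemma}\label{ext}
If $u$ has data $\phi_\pm$ and $(h^2\Delta+1)u=0$ for $|x|>R$, then
\[
\|\langle x\rangle^{-1}u\|_{|x|\geq4R}+h^{-1}\|[h^2\Delta,\chi_R]u\|\leq C\big(\|\phi_-\|+\|\phi_+\|+e^{-c/h}\|u\|_{R\leq|x|\leq2R}\big).
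\]
\end{lemma}
\begin{proof}
By \eqref{cacc}, it is enough to bound the first term. Subtracting $u_{\phi_-}$, we may assume that $\phi_-=0$. Expand $|x|^{(d-1)/2}u$ in spherical harmonics. At $|x|=\lambda$, the squared modulus of a coefficient of degree $\ell$ is that of the corresponding coefficient of $\phi_+$, multiplied by
\[
Y(\lambda)=\frac{\pi\lambda}{2h}\big|H^{(1)}_\mu(\lambda/h)\big|^2,\qquad\mu=\ell+\tfrac{d-2}2 .
\]
For $\mu\geq1/2$, the function $Y$ is non-increasing, and $Y\leq(1-h^2\mu^2/\lambda^2)^{-1/2}$ when $\lambda>h\mu$. For $\mu=0$, we have $Y\leq1$ \cite[\S13.74]{Wat}. Thus $Y\leq C$ on $[4R,\infty)$ if $h\mu\leq3R$.

If $h\mu\geq3R$, Bessel's equation gives $h^2Y''\geq Y$ on $[R,2R]$. Since $Y'(2R)\leq0$, it follows that $Y(\lambda)\geq Y(2R)\cosh((2R-\lambda)/h)$ there. Hence $Y\leq Ce^{-c/h}\int_R^{2R}Y$ on $[2R,\infty)$. Summing over the harmonics gives the result.
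\end{proof}

\begin{lemma}\label{mor}
(a) If $w\in H^2(\R^d)$ is supported in $|x|\leq7R$, then $\|w\|\leq Ch^{-1}\|(\tilde P-1)w\|$.

(b) If $u$ has data $\phi_\pm$ and $f=(\tilde P-1)u$ is supported in $|x|\leq R$, then
\[
\|\langle x\rangle^{-1}u\|\leq C(h^{-1}\|f\|+\|\phi_-\|+\|\phi_+\|).
\]
\end{lemma}
\begin{proof}
After multiplication by the Riemannian density, $\tilde P-1$ becomes $-h^2\nabla\cdot A\nabla-m$, where $A$ and $m$ are $C^1$-close to $\Id$ and $1$. The Rellich--Morawetz identity
\begin{multline*}
\operatorname{Re}\int(-h^2\nabla\cdot A\nabla w-mw)\big(2x\cdot\nabla\bar w+(d-1)\bar w\big)\\
=\int h^2(A-x\cdot\nabla A)\nabla w\cdot\nabla\bar w+(m+x\cdot\nabla m)|w|^2
\end{multline*}
has a right-hand side at least $\frac12\|w\|^2_{H^1_h}$, which proves (a). For (b), apply (a) to $\chi_Ru$, use Lemma \ref{ext}, and absorb the exponentially small term.
\end{proof}

\subsection{Coherent states}\label{sec:coh}
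Let $\sigma:=h^{1/3}$, and let $p\in C_c^\infty(\R^{d-1})$ be radial with $\|p\|=1$. For $\rho=(\omega,\eta)$, let $\xi$ denote the projection of $\omega'\in\Sp$ on $\omega^\perp$, and set
\[
\phi_\rho(\omega'):=(\omega\cdot\omega')_+\,(\sigma/h)^{\frac{d-1}2}p(\sigma\xi/h)\,e^{-i\xi\cdot\eta/h}.
\]
Since $d\xi=(\omega\cdot\omega')d\omega'$, we have $1-Ch\leq\|\phi_\rho\|\leq1$. Plancherel's formula in $\eta$ and rotation invariance give $\int|\langle f,\phi_\rho\rangle|^2d\rho=(2\pi h)^{d-1}\|f\|^2$. Therefore, for $T$ of trace class,
\begin{equation}\label{tr}
(2\pi h)^{d-1}\Tr\,T=\int_{T^*\Sp}\langle T\phi_\rho,\phi_\rho\rangle\,d\rho .
\end{equation}
The free wave $u_\rho:=u_{\phi_\rho}$ equals $e^{ix_1/h}\sigma^{-\frac{d-1}2}p_h(x_1,(x'-\eta)/\sigma)$, where
\[
p_h(x_1,y)=(2\pi)^{-\frac{d-1}2}\int e^{iy\cdot\zeta}\,e^{ix_1(\sqrt{1-h^2|\zeta|^2/\sigma^2}-1)/h}\,p(\zeta)\,d\zeta .
\]
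For bounded $x_1$, the difference between $p_h$ and the inverse Fourier transform $\check p$ is $O(h^{1/3})$ in the Schwartz topology in $y$, together with its $x_1$-derivatives. In particular $\|u_\rho\|_{H^2_h(|x|\leq R)}\leq C\langle\eta\rangle^{-d}$. Moreover, $u_\rho$ and its derivatives are $O(h^\infty\langle\eta\rangle^{-d})$ at the points of $B(0,R)$ whose distance to the line $\rho$ is at least $ch^{2/7}$.

\section{Trace formula}\label{sec:trace}
Until the end of Section \ref{sec:proof}, we work in the setting of Theorem \ref{random}. The potentials $\tau V_q$, $\tau\in J$, lie in a fixed bounded set $\mathcal B\subset\V^5$. Let $\nu$ be large, $h_0:=2^{-\nu}$ and $h\in[h_0,2h_0]$. Let $r=2^{-n}$ be the smallest power of $2$ such that
\begin{equation}\label{defr}
r^{s_\nu+d+1}\geq h_0|\log h_0|^2,
\end{equation}
and put
\[
\gamma:=\frac{h_0|\log h_0|^2}r,\qquad\eps:=h_0^{100d(s_\nu+1)},\qquad L:=\lceil2\log(1/\eps)\rceil .
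\]
Then $h_0^{1/9}\leq r\leq e^{-c\sqrt\nu}$ and $L\leq C\nu^{3/2}$. Finally, let
\[
\Lambda:=\{j;\ t(x_{n,j})\leq8r\},\qquad W:=\sum_{j\in\Lambda}b_{n,j}.
\]
We have $\#\Lambda\leq Cr^{1-d}$ and $|\nabla^kW|\leq C_kr^{-k}$. The function $W$ is supported in $\{r\leq t\leq10r\}$, and $W\geq1$ on $\{3r\leq t\leq7r\}$.

For $Q$ supported in $X_0$ with $\im Q\leq0$, we define the regularized objects
\[
H^\eps_Q:=H_{Q-i\eps\one_{X_R}},\qquad S^\eps_h(Q):=S_h(Q-i\eps\one_{X_R}).
\]
By \eqref{abs} and \eqref{stab}, if $w$ has data $\phi_\pm$ and $H_Q^\eps w$ is supported in $X_R$, then
\begin{equation}\label{stabeps}
\|S^\eps_h(Q)\phi_--\phi_+\|\leq(h\eps)^{-1/2}\|H^\eps_Qw\|.
\end{equation}

Call a contraction $T$ \emph{admissible} if $T-\Id$ is the sum of an operator of rank $O(h^{1-d})$ and an operator of trace norm at most $h^{d+7}$.

\begin{lemma}\label{adm}
$S^\eps_h(Q)$ is admissible, uniformly with respect to $Q$, however large $Q$ is.
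\end{lemma}
\begin{proof}
Let $\phi$ be a normalized spherical harmonic of degree $\ell\geq C_1/h$. It is orthogonal to the polynomials of lower degree. Taylor's formula for $e^{ix\cdot\omega'/h}$ then gives $\|u_\phi\|_{H^1_h(|x|\leq R)}\leq e^{-\ell}$, provided $C_1\geq2$ is large. Apply \eqref{stabeps} to $w=(1-\chi_0)u_\phi$, where $\chi_0=1$ near $X_0$ and $\operatorname{supp}\chi_0\subset X_R$. We get $\|(S^\eps_h(Q)-\Id)\phi\|\leq C(h\eps)^{-1/2}e^{-\ell}$. The sum of these bounds over an orthonormal basis of such harmonics is at most $e^{-1/h}$. The remaining harmonics span a space of dimension $O(h^{1-d})$.
\end{proof}

\begin{proposition}\label{trace}
Let $V\in\mathcal B$ and $S:=S^\eps_h(V-i\gamma W)$. For all $k\geq1$,
\[
(2\pi h)^{d-1}\Tr(S^k-\Id)=-\Vol(\I)+O(r+kh^{10}).
\]
\end{proposition}
\begin{proof}
Write $H:=H^\eps_{V-i\gamma W}$.

\paragraph{A bound outside the absorbing layer}
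Let $v=v_\psi$ with $\|\psi\|=1$. By \eqref{abs},
\[
\|v\|_{3r\leq t\leq7r}\leq1,\qquad\|\gamma Wv\|\leq C(\gamma h)^{1/2}\leq Ch/r,\qquad\|\eps v\|_{X_R}\leq h.
\]
Consider $\chi(t/r-4)v$ as a function on $\R^d$. These bounds and \eqref{cacc} show that its image by $\tilde P-1$ has norm $O(h/r)$. Lemma \ref{mor}(b) then gives $\|\langle x\rangle^{-1}v\|_{t\leq5r}\leq C/r$. By \eqref{stab}, every $w$ supported in $\{t\leq5r\}$, with data $\phi_\pm$, therefore satisfies
\begin{equation}\label{stabcollar}
\|S\phi_--\phi_+\|\leq\frac C{hr}\|\langle x\rangle Hw\|.
\end{equation}

\paragraph{Lines inside the interaction region}
Let $\rho=(\omega,\eta)\in\I_{6r}$. We claim that
\begin{equation}\label{inside}
\|S\phi_\rho\|\leq Cr .
\end{equation}
With $\Phi$ as in Lemma \ref{eik}, solve in the slab the transport equation
\[
2\langle\nabla\Phi,\nabla A\rangle_{\tilde g}+\big(\Delta_{\tilde g}\Phi+\gamma W/h\big)A=0,\qquad A=\sigma^{-\frac{d-1}2}\check p\big((x'-\eta)/\sigma\big)\ \text{ for }x_1\leq-R.
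\]
Then $(\tilde P-1-i\gamma W)(e^{i\Phi/h}A)=-h^2e^{i\Phi/h}\Delta_{\tilde g}A$, and
\[
A(x)=\sigma^{-\frac{d-1}2}\check p\big((y(x)-\eta)/\sigma\big)\,A_0(x)\,e^{-\gamma\Theta(x)/h}.
\]
Here $A_0$ is bounded in $C^2$, and $\Theta(x)\geq0$ is the integral of $W$ along the trajectory up to $x$. We have $|\nabla^k\Theta|\leq Cr^{-k}$ for $k\leq2$, and $\gamma/(hr)\leq\sigma^{-1}$. Hence
\begin{equation}\label{wkb}
\|\langle x\rangle h^2\Delta_{\tilde g}A\|\leq Ch^2\sigma^{-2}=Ch^{4/3}.
\end{equation}

Put $\chi_-:=\chi(x_1+R+3)$, $\chi_+:=\chi(x_1-R)\chi(t/r-3)$ and
\[
w:=\chi_-u_\rho+(1-\chi_-)\chi_+e^{i\Phi/h}A .
\]
This function is supported in $\{t\leq5r\}$. It has data $(\phi_\rho,0)$, because $\phi_\rho$ is supported near $\omega$. Besides the term bounded in \eqref{wkb} and a term $O(\eps)$, the function $Hw$ contains two commutators.

The commutator with $\chi_-$ acts on $u_\rho-e^{i\Phi/h}A$. By Section \ref{sec:coh}, its contribution to $\|\langle x\rangle Hw\|$ is $O(h^{4/3})$.

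The commutator with $\chi_+$ contributes $O(h^\infty)$. Where $|y(x)-\eta|\geq r$, this follows from the decay of $\check p$. If $|y(x)-\eta|\leq r$, then $(\omega,y(x))\in\I_{5r}$. If moreover $x\in\operatorname{supp}\nabla\chi_+$, then $t(x)\geq4r$ or $x_1\geq R+1$. In both cases, by Lemma \ref{eik}, the trajectory has already crossed the layer $\{3r\leq t\leq4r\}$. Thus $\Theta(x)\geq cr$ and $e^{-\gamma\Theta/h}\leq e^{-c|\log h|^2}$.

Now \eqref{stabcollar} gives $\|S\phi_\rho\|\leq Ch^{1/3}/r\leq Cr$, as claimed.

\paragraph{Lines outside the interaction region}
Let $\rho\notin\I_{-r}$, and take $w:=\chi(2t/r+2)u_\rho$. It vanishes on $X_0$ and has data $(\phi_\rho,\phi_\rho)$. The cut-off varies only at distance at least $r/2$ from the line. So $Hw$, which is supported in $X_R$, has norm $O((h^{20}+\eps)\langle\eta\rangle^{-d})$. By \eqref{stabcollar},
\begin{equation}\label{outside}
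\|(S-\Id)\phi_\rho\|\leq Ch^{10}\langle\eta\rangle^{-d}.
\end{equation}

\paragraph{Conclusion}
We apply \eqref{tr} to $S^k-\Id$ and use that $S$ is a contraction. On $\I_{6r}$, the integrand is $-1+O(r)$ by \eqref{inside}, uniformly in $k$. Outside $\I_{-r}$, it is $O(kh^{10}\langle\eta\rangle^{-d})$ by \eqref{outside}. On the remaining set it is bounded by $2$, and this set has volume $O(r)$ by Lemma \ref{vol}.
\end{proof}

\section{Perturbations of small rank}\label{sec:rank}
\subsection{A smoothed counting function}
Let $|z|=1-h_0^4$. If $T-\Id$ is of trace class and $\|T\|<1/|z|$, we set
\[
F_z(T):=-\im\sum_{k\geq1}\frac{z^k}k\Tr(T^k-\Id).
\]
This is a continuous branch of $\arg\det\big((\Id-zT)/(1-z)\big)$.

\begin{lemma}\label{rank}
Let $T,T'$ be admissible. If $\|(T-T')\phi\|\leq h^{d+5}\|\phi\|$ on a closed subspace of codimension $m$, then $|F_z(T)-F_z(T')|\leq\pi m+1$. In particular, $|F_z(T)|\leq Ch^{1-d}$.
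\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projector on the subspace, $D_1:=(T'-T)(\Id-\Pi)$ and $D_2:=(T'-T)\Pi$. The singular values of $D_2$ are bounded by $h^{d+5}$, and by those of $T'-T$. By admissibility, $D_2$ has trace norm $O(h^6)$. Thus all operators on the segments from $T$ to $T+D_1$ and from $T+D_1$ to $T'$ have norm at most $1+Ch^6$.

Along the second segment, the series shows that $F_z$ varies by $O(h^6/h^4)$. Along the first one, the determinant at $T+\lambda D_1$ is a polynomial in $\lambda$ of degree at most $m$, without zeros in $[0,1]$. Its argument therefore varies by at most $\pi m$. For the last assertion, take $T'=\Id$.
\end{proof}

\subsection{Changing one bump}
\begin{lemma}\label{codim}
Let $K\subset X_R$ be compact, $K':=K^{(L+1)h}$ and $|Q|\leq C$. There is a subspace $\mathcal M\subset H^2_{loc}(X)$, of codimension at most $Ch^{-d}\Vol_g(K')$, such that
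\[
\|u\|_{H^1_h(K)}\leq C\big(e^{-L}\|u\|_{K'}+\|H_Qu\|_{K'}\big)\qquad\text{for all }u\in\mathcal M.
\]
\end{lemma}
\begin{proof}
Let $c_0\leq1/4$. Cover $K^{Lh}$ by balls of radius $c_0h$ centred in it, with overlap bounded independently of $c_0$. Let $\mathcal M$ consist of the functions with mean zero on each ball, and put $e_k:=\|h\nabla u\|_{K^{kh}}$. For $0\leq k<L$, Poincar\'e's inequality gives $\|u\|_{K^{(k+1/2)h}}\leq Cc_0e_{k+1}$. By \eqref{cacc},
\[
e_k\leq Cc_0e_{k+1}+C\|H_Qu\|_{K'}.
\]
Fix $c_0$ so that $Cc_0\leq1/e$, iterate, and bound $e_L$ by \eqref{cacc}. Since $\|u\|_{H^1_h(K)}\leq Ce_1$, the lemma follows.
\end{proof}

\begin{proposition}\label{diff}
If $q$ and $q'$ differ only in one coordinate $q_{n,j}$, $j\in\Lambda$, then
\[
\big|F_z(S^\eps_h(\tau V_q))-F_z(S^\eps_h(\tau V_{q'}))\big|\leq CL(r/h)^{d-1}.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{codim} to the shell $K=\{2r\leq\mathrm{dist}(\cdot,x_{n,j})\leq2r+h\}$. The codimension of $\mathcal M$ is $O(L(r/h)^{d-1})$. Let $u$ solve $H^\eps_{\tau V_q}u=0$ with $\phi_-=\phi$, and restrict $\phi$ by the condition $u\in\mathcal M$. By \eqref{abs},
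\[
\|u\|_{H^1_h(K)}\leq Ce^{-L}(h/\eps)^{1/2}\|\phi\|.
\]
Multiply $u$ by a cut-off which vanishes inside the shell and equals $1$ outside it. The resulting function $w$ has the same data as $u$, and vanishes where the two potentials differ. So $\|H^\eps_{\tau V_{q'}}w\|\leq C\|u\|_{H^1_h(K)}$. By \eqref{stabeps}, the images of $\phi$ by the two scattering matrices differ by at most $Ce^{-L}\eps^{-1}\|\phi\|\leq C\eps\|\phi\|$. We conclude by Lemmas \ref{adm} and \ref{rank}.
\end{proof}

\subsection{Narrow resonances}
To remove the regularization, we need to count quasimodes. Let $m(h,\tau;\lambda)$ be the largest dimension of a space of $H^2$ functions, compactly supported in the interior of $X_{7R}$, on which $\|H_{\tau V_q}u\|<\lambda\|u\|$ for $u\neq0$. Put $\eps_1:=\eps^{1/5}$.

\begin{proposition}\label{minami}
With probability at least $1-Ch_0$, we have $m(h,\tau;\eps_1/2)\leq CL^d$ for all $(h,\tau)\in[h_0,2h_0]\times J$.
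\end{proposition}
\begin{proof}
First fix $(h,\tau)$, and let $\eps_1\leq\lambda\leq C\eps_1$. We use the $O(h^{-d})$ bumps $b_j:=b_{\nu,j}$ of size $h_0$. Their coefficients in $V_q$ are $\mathsf aq_j$, where $q_j:=q_{\nu,j}$ and $\mathsf a:=h_0^{s_\nu}$. Let $P_D$ be the Dirichlet realization of $-h^2\Delta_g+\tau V_q$ on $X_{7R}$. Let $\Pi$ be its spectral projector for the interval $I:=[1-\lambda h^{-d},1+\lambda h^{-d}]$.

\emph{A quasimode is seen by some bump.} Suppose that $\|u\|=1$ and $\|H_{\tau V_q}u\|<\lambda$. Lemma \ref{mor}(a) applied to $\chi(2t/\delta_0)u$, together with \eqref{cacc}, gives $\|u\|_{t\geq\delta_0/4}\geq c$. Since $\sum_jb_j\geq1$ on that set, $\int b_j|u|^2\geq ch^d$ for some $j$. As $\|u-\Pi u\|\leq h^d$, the event
\[
\mathcal W_j:=\{\Tr(b_j\Pi)\geq c'h^d\}
\]
occurs for this $j$.

\emph{This event is unlikely.} Freeze all the variables except $q_j$. The eigenvalues of $P_D$ are non-decreasing and piecewise analytic in $q_j$. The derivative of each is $\tau\mathsf a\langle b_je,e\rangle$, where $e$ is a corresponding normalized eigenfunction. Only $O(h^{-d})$ of them can enter $I$. Hence $\tau\mathsf a\int_{-1}^1\Tr(b_j\Pi)\,dq_j\leq Ch^{-d}|I|$. The conditional probability of $\mathcal W_j$ is thus at most $C\lambda\mathsf a^{-1}h^{-3d}$.

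\emph{Most quasimodes do not depend on $q_j$.} Apply Lemma \ref{codim} to $K=\operatorname{supp}b_j$. The codimension is at most $m_0:=CL^d$, and the quasimodes in $\mathcal M$ satisfy $\|b_ju\|\leq C\lambda\|u\|$. Consequently, if $m(h,\tau;\lambda)>km_0$, then for each $j$ the event
\[
\mathcal A_j:=\{m(h,\tau;C_1\lambda)>(k-1)m_0\text{ for every value of }q_j\}
\]
occurs, with a fixed constant $C_1$. This event is independent of $q_j$.

Summing $\Prob(\mathcal W_j\cap\mathcal A_j)$ over $j$, we obtain for $k\geq0$
\[
\Prob\big(m(h,\tau;\lambda)>km_0\big)\leq C\lambda\mathsf a^{-1}h^{-4d}\ \Prob\big(m(h,\tau;C_1\lambda)>(k-1)m_0\big).
\]
Using this for $k=2,1,0$ gives $\Prob(m(h,\tau;\eps_1)>2m_0)\leq C(\eps_1\mathsf a^{-1}h^{-4d})^3$.

Finally, take a net of mesh $c\eps_1h_0$ in $[h_0,2h_0]\times J$. Quasimodes satisfy $\|h^2\Delta_gu\|\leq C\|u\|$, so $m(h,\tau;\eps_1/2)\leq m(h',\tau';\eps_1)$ at the nearest point $(h',\tau')$ of the net. Since $\eps_1=(\mathsf ah_0)^{20d}$, the total probability of failure is at most $C\eps_1\mathsf a^{-3}h_0^{-12d-2}\leq Ch_0$.
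\end{proof}

\begin{lemma}\label{compare}
Suppose that the event of Proposition \ref{minami} occurs. Let $(h,\tau)$ and $(h',\tau')$ be points of $[h_0,2h_0]\times J$ at distance at most $\eps$. Then
\[
\|(S_h(\tau V_q)-S^\eps_{h'}(\tau'V_q))\phi\|\leq h^{d+7}\|\phi\|
\]
on a closed subspace of codimension $O(L^d)$.
\end{lemma}
\begin{proof}
Let $u$ solve $H_{\tau V_q}u=0$ with $\phi_-=\phi$. If $\|u\|_{X_{2R}}\geq\eps^{-1/4}\|\phi\|$, Lemma \ref{ext} shows that $\chi_Ru$ is a quasimode of accuracy $C\eps^{1/4}<\eps_1/2$. By the spectral theorem for the quadratic form $\phi\mapsto\|u\|^2_{X_{2R}}$, we therefore have $\|u\|_{X_{2R}}\leq\eps^{-1/4}\|\phi\|$ on a subspace of codimension $O(L^d)$. On this subspace, $\|u\|_{H^2_h(X_{3R/2})}\leq C\eps^{-1/4}\|\phi\|$ by elliptic regularity.

Choose a diffeomorphism of $X$ which is the identity on $X_{R/2}$, equals $x\mapsto hx/h'$ for $|x|\geq R$, and is $O(\eps/h)$-close to the identity in $C^2(X_R)$. Let $w$ be the pull-back of $u$. For the parameter $h'$, the function $w$ has data $(h'/h)^{(d-1)/2}(\phi,S_h(\tau V_q)\phi)$, and $H^\eps_{\tau'V_q}w$ is supported in $X_R$, with norm at most $C\eps^{3/4}h^{-1}\|\phi\|$. By \eqref{stabeps}, the norm to be estimated is at most $C\eps^{1/4}h^{-3/2}\|\phi\|$.
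\end{proof}

\section{Proof of Theorem \ref{random}}\label{sec:proof}
\paragraph{The mean}
Fix $h,\tau,z$, and freeze all the random variables except $(q_{n,j})_{j\in\Lambda}$. Let $\mathbb E$ be the expectation in these $M\leq Cr^{1-d}$ variables. For $\im\zeta\leq0$, put
\[
f(\zeta):=\mathbb E\,F_z\big(S^\eps_h(\tau V_q+\zeta\tau2^{-ns_n}W)\big).
\]
By Lemmas \ref{adm} and \ref{rank}, $|f|\leq Ch^{1-d}$. The uniform bound on high spherical harmonics in the proof of Lemma \ref{adm} shows that the dependence on $\zeta$ is continuous in trace norm, and holomorphic for $\im\zeta<0$. So $f$ is a bounded harmonic function, continuous up to the real axis.

A real $\zeta$ translates each of the $M$ variables by $\zeta$. This changes their joint law by at most $M|\zeta|$ in total variation. Hence
\[
|f(\zeta)-f(0)|\leq Ch^{1-d}\min(1,M|\zeta|)\qquad(\zeta\in\R).
\]
Take $y:=\gamma2^{ns_n}/\tau$. Since $s_n\leq s_\nu$, \eqref{defr} gives $y\leq Cr^d$, so that $My\leq Cr$. By Poisson's formula,
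\[
|f(-iy)-f(0)|\leq Ch^{1-d}r|\log r|.
\]
At $\zeta=-iy$ the potential is $\tau V_q-i\gamma W$, to which Proposition \ref{trace} applies. As $\sum_k|z|^k/k\leq C\nu$ and $\sum_k|z|^k\leq h_0^{-4}$, we find
\[
(2\pi h)^{d-1}\,\mathbb E\,F_z(S_h^\eps(\tau V_q))=-\Vol(\I)\arg(1-z)+O(\nu r),
\]
whatever the values of the frozen variables.

\paragraph{Concentration}
McDiarmid's inequality \cite{McD} states the following. If a function of $M$ independent variables changes by at most $B$ when one variable is changed, then it deviates from its mean by more than $B\sqrt{LM}$ with probability at most $2e^{-2L}$. By Proposition \ref{diff}, we may take $B=CL(r/h)^{d-1}$. Thus, except with probability $2\eps^4$,
\begin{equation}\label{conc}
(2\pi h)^{d-1}F_z(S_h^\eps(\tau V_q))=-\Vol(\I)\arg(1-z)+O(\nu^3r^\alpha).
\end{equation}
Write $z_\theta:=(1-h_0^4)e^{-i\theta}$. We impose \eqref{conc} for all $(h,\tau)$ in an $\eps$-net of $[h_0,2h_0]\times J$, and for all $z=z_\theta$ with $\theta\in h_0^2\mathbb Z\cap[0,2\pi]$. We also impose the event of Proposition \ref{minami}. The total probability of failure is $O(h_0)$. By the Borel--Cantelli lemma, almost surely all these conditions hold for every large $\nu$. We assume them from now on.

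\paragraph{Removing the regularization}
Let $(h,\tau)\in[h_0,2h_0]\times J$ be arbitrary, and let $(h',\tau')$ be the nearest point of the net. By Lemmas \ref{adm} and \ref{compare}, $S_h(\tau V_q)$ has $O(h^{1-d})$ eigenvalues at distance more than $h^{d+6}$ from $1$. Call them $e^{i\beta_l}$, with $0<\beta_l<2\pi$. Let $U$ be the unitary operator obtained by replacing all the other eigenvalues by $1$. It is admissible, and Lemmas \ref{rank} and \ref{compare} give
\[
F_z(U)=F_z(S^\eps_{h'}(\tau'V_q))+O(L^d).
\]
Since $L^dh^{d-1}\leq r$, \eqref{conc} holds with $U$ in place of $S_h^\eps(\tau V_q)$.

\paragraph{Counting}
We have $F_z(U)=\sum_l\big(\arg(1-ze^{i\beta_l})-\arg(1-z)\big)$. This is a bounded harmonic function of $z$ in the unit disc. Its boundary value at $e^{-i\theta}$, $0<\theta<2\pi$, is
\[
G(\theta):=\sum_l\Big(\frac{\beta_l}2-\pi\one_{\theta<\beta_l}\Big).
\]
The function $G$ is non-decreasing and $O(h^{1-d})$. For $h<\theta_1<\theta_2<2\pi-h$, it satisfies
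\[
\pi N_h(\tau V_q;\theta_1,\theta_2)=G(\theta_2+0)-G(\theta_1-0).
\]
Given $\theta\in(h,2\pi-h)$, choose $\theta^\pm\in h_0^2\mathbb Z$ with $h_0^2\leq\pm(\theta^\pm-\theta)\leq2h_0^2$. The Poisson kernel of radius $1-h_0^4$ has mass $O(h^2)$ at distance at least $h_0^2$ from its centre. Hence
\[
F_{z_{\theta^-}}(U)-Ch^{3-d}\leq G(\theta-0)\leq G(\theta+0)\leq F_{z_{\theta^+}}(U)+Ch^{3-d}.
\]
As $\arg(1-z_{\theta^\pm})=(\pi-\theta)/2+O(h^2)$, we obtain
\[
(2\pi h)^{d-1}G(\theta\pm0)=\Vol(\I)\frac{\theta-\pi}2+O(\nu^3r^\alpha).
\]
Thus $D_h(\tau V_q)\leq C\nu^3r^\alpha$. The definition of $r$ gives $r\leq C\nu h_0^{1/(s_\nu+d+1)}$, and the theorem is proved.\qed

\section{Proof of Theorems \ref{main} and \ref{finite}}\label{sec:end}
\subsection{Upper bounds}
For fixed $h$ and $\tau$, the operator $S_h(\tau V)$ is norm continuous in $V$. It follows that $V\mapsto D_h(\tau V)$ is lower semicontinuous. The sets of potentials in Theorem \ref{main}(ii) and Theorem \ref{finite}(a) are therefore Borel. We test them with the law of $V_q-V_0$. It does not depend on $V_0$, and it is compactly supported in $\V^s$ as soon as $\lim s_n>s$.

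For Theorem \ref{finite}(a), apply Theorem \ref{random} with a constant sequence $s_n=s+1/k$. Then intersect over $k\geq1$ and over a sequence of intervals $J$ exhausting $(0,\infty)$.

Suppose now that (i) holds in Theorem \ref{main}. We can let $s_\nu\geq6$ increase to infinity so slowly that $s_\nu=O(\sqrt\nu)$ and
\[
2^{-\alpha\nu/(2(s_\nu+d+1))}\leq\Rate(2^{-\nu})\qquad\text{for all large }\nu.
\]
The left-hand side is at most $e^{-c\sqrt\nu}$, so the bound of Theorem \ref{random} is $O(\Rate(2^{-\nu}))$. The law of $V_q-V_0$ is compactly supported in $\V^\infty$, and (ii) follows. Clearly (ii) implies (iii).

\subsection{The lower bound}
We prove Theorem \ref{finite}(b). Applied for every $s$, it also shows that (iii) implies (i), because $\Rate$ is non-decreasing.

Fix $V\in\V^s$ and a small $h_0$. Let $\delta:=c_1h_0^{2/(2s-5)}$ and $\theta:=c_2\delta$. The small constants $c_1,c_2$ will be chosen at the end, and the other constants do not depend on them. Let $v_\psi$ be as in Section \ref{sec:refresh} with $Q=V$, and put $w_\psi:=\chi_Rv_\psi$.

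\paragraph{Choice of $h$}
Let $\mathcal L$ be the Dirichlet realization of $-\Delta_g$ on $X_{7R}$, and $T:=\mathcal L^{-1/2}(1-V)\mathcal L^{-1/2}$. We have
\[
\mathcal L^{1/2}(h^2-T)\mathcal L^{1/2}w_\psi=H_Vw_\psi=-h^2\big(2\operatorname{div}(v_\psi\nabla\chi_R)-v_\psi\Delta\chi_R\big).
\]
Lemma \ref{ext} and Poincar\'e's inequality give
\[
\|(h^2-T)\mathcal L^{1/2}w_\psi\|\leq Ch^2\big(\|\psi\|+e^{-c/h}\|\mathcal L^{1/2}w_\psi\|\big).
\]
If $\theta\|h\nabla w_\psi\|\geq\|\psi\|$, the right-hand side is at most $C_2\theta h_0^3\|\mathcal L^{1/2}w_\psi\|$. So the dimension of a space of such $\psi$ is bounded by the number of eigenvalues of $T$ within $C_2\theta h_0^3$ of $h^2$.

The operator $T$ has $O(h_0^{-d})$ eigenvalues above $h_0^2/2$. Averaging over $h^2\in[h_0^2,4h_0^2]$, we find $h\in[h_0,2h_0]$ for which this number is $O(\theta h^{1-d})$. We fix this $h$. Then $\|h\nabla w_\psi\|\leq\theta^{-1}\|\psi\|$ on a closed subspace $\mathcal Y$ of codimension $O(\theta h^{1-d})$.

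Pair the equation $H_Vv_\psi=0$ with $\chi(2|t|/\delta_0)^2v_\psi$, and recall that $V\leq1/2$ on the support of this function. Using Poincar\'e's inequality again, we get
\begin{equation}\label{vcollar}
\|v_\psi\|_{|t|\leq\delta_0/2}\leq C\|h\nabla w_\psi\|\leq C\theta^{-1}\|\psi\|\qquad(\psi\in\mathcal Y).
\end{equation}

\paragraph{Grazing lines}
Let $\rho\notin\I_\delta$. The function $w:=\chi(t/(2\delta))u_\rho$ has data $(\phi_\rho,\phi_\rho)$, and $H_Vw$ is supported in $\{0\leq t\leq4\delta\}$. On this set $V=O(\delta^s)$, and $g-g_{eucl}=O(\delta^\infty)$ with its derivatives. The cut-off varies only at distance at least $\delta\geq c_1h_0^{2/7}$ from the line. Hence $\|H_Vw\|\leq C\delta^s\langle\eta\rangle^{-d}$. Writing $S:=S_h(V)$, we deduce from \eqref{stab} and \eqref{vcollar} that
\[
|\langle\phi_\rho,(S^*-\Id)\psi\rangle|\leq Ch^{-1}\theta^{-1}\delta^s\langle\eta\rangle^{-d}\|\psi\|\qquad(\psi\in\mathcal Y).
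\]

Let $\mathcal E$ be the spectral subspace of $S$ for the arc $[\theta,2\pi-\theta]$. On $\mathcal E$ we have $\|(S^*-\Id)\psi\|\geq c\theta\|\psi\|$. The orthogonal projector $\Pi$ on $(S^*-\Id)(\mathcal E\cap\mathcal Y)$ therefore satisfies
\[
\Tr\,\Pi\geq\dim\mathcal E-C\theta h^{1-d},\qquad\|\Pi\phi_\rho\|\leq Ch^{-1}\theta^{-2}\delta^s\langle\eta\rangle^{-d}\quad(\rho\notin\I_\delta).
\]
Formula \eqref{tr} for $\Pi$ now gives
\[
(2\pi h)^{d-1}N_h(V;\theta,2\pi-\theta)\leq\Vol(\I_\delta)+C\theta+Ch^{-2}\theta^{-4}\delta^{2s}.
\]
We compare this with $\Vol(\I)(1-\theta/\pi)$. Since $\theta>h$, Lemma \ref{vol} yields
\[
D_h(V)\geq\delta\big(c-Cc_2-Cc_2^{-4}c_1^{2s-5}\big).
\]
Choosing first $c_2$ and then $c_1$ small, we obtain $D_h(V)\geq c\delta/2$.\qed

\begin{remark}
In Theorem \ref{main}, prevalence cannot be replaced by Baire genericity. Take $X=\R^d$. If $V$ is supported in $\{t\geq4\delta\}$ for a fixed small $\delta$, then $H_Vw=O(h^\infty\langle\eta\rangle^{-d})$ in the argument above, and so $\limsup_{h\to0}D_h(V)>0$. Such potentials are dense in $\V^\infty$, and $D_h$ is lower semicontinuous. Hence, for any given $\Rate(h)\to0$, the potentials with $\limsup_{h\to0}D_h(V)/\Rate(h)=\infty$ form a residual set.
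\end{remark}

\begin{thebibliography}{DGHH}
\bibitem[Ale]{Ale} I. Alexandrova. Structure of the semi-classical amplitude for general scattering relations. \emph{Comm. Partial Differential Equations} 30 (2005). arXiv:math/0407502.
\bibitem[BH]{BH} M. Bebendorf and W. Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. \emph{Numer. Math.} 95 (2003).
\bibitem[Bro]{Bro} P. W. Brouwer. Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads. \emph{Phys. Rev. B} 51 (1995).
\bibitem[Bur]{Bur} N. Burq. D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel. \emph{Acta Math.} 180 (1998).
\bibitem[CG]{CG} Y. Canzani and J. Galkowski. Logarithmic improvements in the Weyl law and exponential bounds on the number of closed geodesics are predominant. arXiv:2204.11921.
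\bibitem[CGK]{CGK} J.-M. Combes, F. Germinet and A. Klein. Generalized eigenvalue-counting estimates for the Anderson model. \emph{J. Stat. Phys.} 135 (2009). arXiv:0804.3202.
\bibitem[DGHH]{DGHH} K. Datchev, J. Gell-Redman, A. Hassell and P. Humphries. Approximation and equidistribution of phase shifts: spherical symmetry. \emph{Comm. Math. Phys.} 326 (2014). arXiv:1211.4959.
\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical theory of scattering resonances}. American Mathematical Society, 2019.
\bibitem[GHZ]{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch. Equidistribution of phase shifts in semiclassical potential scattering. \emph{J. London Math. Soc.} 91 (2015), 159--179.
\bibitem[GI]{GI} J. Gell-Redman and M. Ingremeau. Equidistribution of phase shifts in obstacle scattering. arXiv:1704.00966.
\bibitem[GL]{GL} A. Guntuboyina and H. Leeb. Concentration of the spectral measure of large Wishart matrices with dependent entries. \emph{Electron. Commun. Probab.} 14 (2009).
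\bibitem[HK]{HK} P. D. Hislop and M. Krishna. Eigenvalue statistics for random Schr\"odinger operators with non rank one perturbations. arXiv:1409.2328.
\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem[Ing]{Ing} M. Ingremeau. Equidistribution of phase shifts in trapped scattering. \emph{J. Spectr. Theory} 8 (2018), 1199--1220. arXiv:1602.00141.
\bibitem[LSW]{LSW} D. Lafontaine, E. A. Spence and J. Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem[Llo]{Llo} P. Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. \emph{J. Phys. C} 2 (1969).
\bibitem[McD]{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.
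\bibitem[MP]{MP} A. M{\aa}lqvist and D. Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.} 83 (2014).
\bibitem[Wat]{Wat} G. N. Watson. \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press, 1944.
\bibitem[Weg]{Weg} F. Wegner. Bounds on the density of states in disordered systems. \emph{Z. Phys. B} 44 (1981).
\end{thebibliography}
\end{document}
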